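\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pt}{\{\text{point}\}}

\begin{document}

\title{Smooth Nonsingular Black Holes Without Closed Timelike Curves\\
And Their Possible Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smooth, nondegenerate black-hole solutions of the Einstein field equations are
constructed that are geodesically complete, have no closed timelike curves, and
obey the dominant energy condition. The exterior is exactly
Reissner--Nordstr\"om, and the spatial topology is a once-punctured connected sum
of arbitrarily many spherical space forms and handles. No other orientable
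topology can occur if the slice obeys the energy condition strictly and its
fundamental group injects into that of spacetime. This converse rests on a
singularity theorem that needs neither global hyperbolicity nor past
reflectivity. The same theorem shows that, under the null energy condition,
Klinkhamer's degenerate black hole has no smooth counterpart on its own manifold.
\end{abstract}

\section{Introduction}

Klinkhamer~\cite{Klinkhamer} has regularized the Reissner--Nordstr\"om solution
by placing it on the manifold $\R\times(\R P^3-\pt)$. His black hole is free of
curvature singularities and closed timelike curves, but its metric degenerates
on a hypersurface. For the closely related defect wormholes, such a degeneracy
is now known to hide a thin shell that violates the null energy
condition~\cite{Feng,Baines}. There are also smooth regular black holes that
obey the weak or dominant energy condition~\cite{Bardeen,Mars,Dymnikova,Maeda},
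but their usual maximal extensions are simply connected. The Einstein--Maxwell
geons of Ref.~\cite{Louko} have nontrivial topology, but keep the singularity.

Here, we construct smooth and geodesically complete black holes, without closed
timelike curves and with the dominant energy condition, whose spatial topology
is $N-\pt$. The manifold $N$ can be any connected sum of spherical space forms
and handles $S^2\times S^1$ (Theorem~\ref{thm:exist}). We then prove two
restrictions. First, the spacetime of such a black hole cannot be the product
$\R\times(N-\pt)$ unless $N=S^3$. Second, under the hypotheses of
Theorem~\ref{thm:converse}, no further $N$ is possible.

Both restrictions follow from a new singularity theorem
(Theorem~\ref{thm:bound}). The theorems of Penrose~\cite{Penrose} and of Gannon
and Lee~\cite{Gannon,Lee} assume global hyperbolicity, as does the cosmological
topology theorem of Galloway and Ling~\cite{GL18}. The regular black holes
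mentioned above lack this property. Borde~\cite{Borde} proved that regular black
holes change topology, assuming causal simplicity. The more recent Penrose and
Gannon--Lee theorems of Refs.~\cite{Minguzzi,MCS,GL22,EN} assume past
reflectivity. The standard proof needs an assumption of this kind, because the
boundary of the future of a surface may otherwise contain light rays that do not
come from the surface~\cite{Minguzzi}. We assume only that there is a time
function.

There are two ideas. For the construction, the topology is carried by static
closed universes behind the event horizon, which are joined by bridges with
regular cores. For the restrictions, the boundary of the future is replaced by a
light front that evolves by a local rule. This front never sees what comes in
across a Cauchy horizon.

\section{Reissner--Nordstr\"om solution}

We set $G_N=c=1$. A spacetime is a connected, time-oriented four-manifold with a
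smooth nondegenerate Lorentzian metric. It is stably causal if it has a
continuous function that increases strictly along future-directed causal curves.
This excludes closed timelike curves, and it is equivalent to the existence of a
smooth function with timelike gradient~\cite{HE,BS}. The null energy condition
is $R_{\mu\nu}v^\mu v^\nu\ge0$ for all null vectors $v^\mu$.

Consider the line element
\begin{equation}\label{eq:ansatz}
ds^2=-A(r)\,dt^2+\frac{dr^2}{B(r)}+r^2\,d\Omega^2\,,\qquad
u\equiv1-B\,,\qquad w\equiv\frac{r\,B\,A'}{2A}\,.
\end{equation}
It solves the Einstein field equations for
$T_\mu^{\;\;\nu}=\text{diag}(-\rho,\,p_r,\,p_\perp,\,p_\perp)$ with
\begin{subequations}\label{eq:einstein}
\begin{align}
8\pi r^2\rho&=u+r\,u'\,,\qquad 8\pi r^2p_r=2w-u\,,\\
p_\perp&=\frac{(r^2p_r)'}{2r}+\frac{w}{2B}\,(\rho+p_r)\,.
\end{align}
\end{subequations}
The dominant energy condition is $\rho\ge|p_r|$ and $\rho\ge|p_\perp|$. It
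implies the null energy condition. As in Ref.~\cite{Klinkhamer}, the
energy-momentum tensor of our solution will be prescribed.

The Reissner--Nordstr\"om (RN) solution has $A=B$ and
\begin{equation}\label{eq:RN}
u=u_0\equiv\frac{2M}{r}-\frac{Q^2}{r^2}\,,\qquad
w=w_0\equiv\frac{M}{r}-\frac{Q^2}{r^2}\,,
\end{equation}
with the Coulomb stresses $\rho=-p_r=p_\perp=Q^2/(8\pi r^4)$. Its event horizon
is at $r_+=M+\sqrt{M^2-Q^2}$. The solution of Ref.~\cite{Klinkhamer} results
from setting $r=\sqrt{b^2+X^2}$, with $X\in\R$, and identifying
$(X,\,\hat n)$ with $(-X,\,-\hat n)$ for $\hat n\in S^2$. The component $g_{XX}$
then vanishes at $X=0$.

\section{Nonsingular black-hole solution}

\subsection{Topology}\label{sec:topology}

Let
\begin{equation}\label{eq:N}
N=S^3/\Gamma_1\;\#\cdots\#\;S^3/\Gamma_k\;\#\;
\underbrace{(S^2\times S^1)\;\#\cdots\#\;(S^2\times S^1)}_{l\ \text{handles}}\,,
\end{equation}
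with $k\ge1$ and $l\ge0$. Each $\Gamma_i\subset SO(4)$ is a finite group, possibly
trivial, that acts freely on $S^3$. The spatial topology of
Ref.~\cite{Klinkhamer} has $k=1$, $l=0$, and $\Gamma_1=\Z_2$.

The spacetime $\MM$ is made from two kinds of pieces. A \emph{universe} is an
Einstein static universe $\R\times S^3/\Gamma_i$ of radius $a$, with some small
balls removed from the spatial factor. A \emph{neck} is a spherically symmetric
black hole with the conformal diagram of the extended RN solution~\cite{Carter},
except that the lines $r=0$ are regular centers. A neck has one left and one
right exterior region at each level $n\in\Z$.

Take one copy of each universe for every level $n$. Link the $k$ universes into
a chain with $k-1$ necks, and attach both sides of $l$ further necks to the
first universe. Finally, attach the left side of one more neck to the first
universe, and let its right exteriors be asymptotically flat. An exterior of
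level $n$ is always attached to a universe of level $n$. The gluing is described
in App.~\ref{app:manifold}.

\subsection{Parameters and solution}

Let $0<|Q|<M$. A neck has a metric of the form \eqref{eq:ansatz}, which differs
from the RN metric in a core and in the layers that lead to the universes.

We start with the core, where we use a variant of the regularized Coulomb
density of Ref.~\cite{Dymnikova}. Let $z(x)$ be the convolution of
$\max(x,\,3/4)$ with a smooth, even, nonnegative function of unit integral and
support in $[-1/4,\,1/4]$. Then $z$ is smooth and convex, with $0\le z'\le1$ and
$z\ge\max(x,\,3/4)$. It equals $3/4$ for $x\le1/2$ and $x$ for $x\ge1$. Define
\begin{equation}
I\equiv\int_0^\infty\frac{x^2\,dx}{z(x)^4}\le\frac{16}{9}\,,\qquad
b\equiv\frac{I\,Q^2}{2M}<\frac{Q^2}{M}<M\,,\qquad \zeta(r)\equiv b\,z(r/b)\,,
\end{equation}
and take
\begin{equation}\label{eq:core}
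A=B=f(r)\equiv1-\frac{Q^2}{r}\int_0^r\frac{x^2\,dx}{\zeta(x)^4}\,.
\end{equation}
By the choice of $b$, this is the RN metric for $r\ge b$. For $r\le b/2$ it is
the de Sitter metric, so the center is smooth. Equations \eqref{eq:einstein} give
\begin{equation}
\rho=-p_r=\frac{Q^2}{8\pi\zeta^4}\,,\qquad
p_\perp=\rho\,\Big(\frac{2r\zeta'}{\zeta}-1\Big)\,.
\end{equation}
Since $0\le r\zeta'/\zeta\le1$, the dominant energy condition holds. This
includes the region $f<0$, because $p_r=-\rho$, and the horizons, by continuity.

The function $f$ has exactly two zeros, both simple. Indeed,
$(rf)'=1-Q^2(r/\zeta^2)^2$, and $(r/\zeta^2)'$ has the sign of $\zeta-2r\zeta'$.
The last expression is positive at $r=0$ and negative for $r\ge b$. Its
derivative $-\zeta'-2r\zeta''$ is negative at each of its zeros. So $r/\zeta^2$
has a single critical point, a maximum, and $(rf)'$ has at most two zeros. Now
$rf$ rises from $0$ at $r=0$, is negative at $r=M$, and tends to $+\infty$. The
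claim follows, and the larger zero is $r_+$.

The asymptotically flat exteriors keep the metric \eqref{eq:core} out to
infinity. The other exteriors have to be joined to a universe. (A Schwarzschild
black hole was placed in an Einstein universe in Ref.~\cite{Nayak}; the smooth
layer below is adapted to the dominant energy condition.) Define
\begin{equation}
r_1\equiv(4Ma^2)^{1/3}\,.
\end{equation}
Since $r_1/a\to0$ as $a\to\infty$, we can take $a$ so large that $6r_1\le a$, and
that the spaces $S^3/\Gamma_i$ contain the required number of disjoint embedded
closed balls of areal radius $3r_1$. The first condition implies $r_1\ge144M$.

Let $\chi(r)$ be smooth and nondecreasing, with $\chi=0$ for $r\le r_1$ and
$\chi=1$ for $r\ge2r_1$. For $r_1\le r\le3r_1$, set
\begin{equation}\label{eq:layer}
u=(1-\chi)\,u_0+\chi\,\frac{r^2}{a^2}\,,\qquad w=(1-\chi)\,w_0\,.
\end{equation}
This fixes $B$, and it fixes $A$ through $A'/A=2w/(rB)$ and $A(r_1)=f(r_1)$. For
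$r\ge2r_1$ we have $B=1-r^2/a^2$ and $A=A_\infty=\text{const}$, which is the
Einstein static universe. Throughout the layer,
\begin{equation}\label{eq:ineq}
\frac{r^2}{a^2}\ge\frac{4M}{r}\ge\max\Big(2u_0,\,\frac{Q^2}{r^2}\Big)\,,\qquad
B\ge\frac34\,,\qquad 0\le\frac{w}{2B}<1\,.
\end{equation}
Introduce
\begin{equation}
D\equiv r\chi'\Big(\frac{r^2}{a^2}-u_0\Big)+2\chi\,\frac{r^2}{a^2}\,,\qquad
Y\equiv\frac{r\chi'}{2}\Big(\frac{r^2}{a^2}-\frac{Q^2}{r^2}\Big)\,,
\end{equation}
so that $D\ge Y\ge0$ by \eqref{eq:ineq}. Inserting \eqref{eq:layer} into
\eqref{eq:einstein}, and using $ru_0'=-2w_0$, we find
\begin{subequations}
\begin{align}
8\pi r^2\,p_r&=-(1-\chi)\,\frac{Q^2}{r^2}-\chi\,\frac{r^2}{a^2}<0\,,\\
8\pi r^2\,(\rho+p_r)&=D\ge0\,,\\
8\pi r^2\,(\rho-p_\perp)&=D\Big(1-\frac{w}{2B}\Big)+2\chi\,\frac{r^2}{a^2}+Y\ge0\,,\\
8\pi r^2\,(\rho+p_\perp)&=D\Big(1+\frac{w}{2B}\Big)+2(1-\chi)\,\frac{Q^2}{r^2}-Y\ge0\,.
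\end{align}
\end{subequations}
The dominant energy condition therefore holds in the layer, with $\rho>0$. It
also holds in the universes, where $8\pi\rho=3/a^2$ and
$8\pi p_r=8\pi p_\perp=-1/a^2$.

The scalar curvature polynomials are constant in the universes. On a neck they
are continuous functions of $r$ that decay in the asymptotically flat regions.
They are therefore bounded. The global properties of $\MM$ are established in
App.~\ref{app:manifold}, and we arrive at the following result.

\begin{theorem}\label{thm:exist}
Let $0<|Q|<M$, and let $N$ be of the form \eqref{eq:N}. There is a spacetime
$\MM$ with these properties:
\begin{enumerate}
\item It is stably causal, and all its geodesics are complete.
\item It obeys the dominant energy condition, and its scalar curvature
polynomials are bounded.
\item It contains a complete, acausal, totally geodesic spacelike slice
$\Sigma\simeq N-\pt$, on which the energy density is positive. The map
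$\pi_1(\Sigma)\to\pi_1(\MM)$ is injective.
\item The end of $\Sigma$ lies in the exterior region of a black hole. This
region and its event horizon are those of the RN solution with mass $M$ and
charge $Q$.
\end{enumerate}
\end{theorem}

The charge can be dropped if only the weak energy condition is required. Take
$A=B=f$ with $(rf)'=1-8\pi r^2\rho$ and a smooth log-concave density $\rho(r)$
that is constant near $r=0$, vanishes for $r\ge M$, and has total mass $M$. Then
$\rho+p_r=0$ and $\rho+p_\perp=-r\rho'/2\ge0$. As $r^2\rho$ is strictly
log-concave where it is positive, $f$ again has two simple zeros. The layer
\eqref{eq:layer} and App.~\ref{app:manifold} apply with $Q=0$, and the exterior
is that of Schwarzschild.

\section{Restrictions on the topology}

\subsection{Topology of spacetime}

The spacetime of Theorem~\ref{thm:exist} is not the product $\R\times\Sigma$. The
next theorem, which assumes no symmetry, explains why. Its proof is in
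App.~\ref{app:front}.

\begin{theorem}\label{thm:bound}
Let $\MM$ be an orientable, stably causal spacetime that obeys the null energy
condition and is future null geodesically complete. Let $S\subset\MM$ be a
closed, connected, acausal spacelike surface with a future-directed null normal
field whose expansion is everywhere negative. Then $S$ is homologous to zero in
$\MM$.
\end{theorem}

Only one of the two null expansions is restricted. A large sphere in an
asymptotically flat region qualifies through its ingoing light rays.

\begin{corollary}
If $S$ in Theorem~\ref{thm:bound} is a sphere, it is contractible in $\MM$. In
particular, suppose that $\MM\simeq\R\times(N-\pt)$ with $N$ closed, and that $S$
is homotopic to a small sphere around the puncture. Then $N=S^3$.
\end{corollary}

\begin{proof}
The sphere lifts to the universal cover of $\MM$, which inherits all the
hypotheses. The lift is homologous to zero, and hence contractible by the
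Hurewicz theorem. If $\pi_1(N)\neq0$, the universal cover of $N-\pt$ has at least
two punctures. A lifted sphere then has intersection number $\pm1$ with a line
joining two of them, so it is not homologous to zero. Thus $\pi_1(N)=0$, and
$N=S^3$ by Perelman's theorem~\cite{AFW}.
\end{proof}

This applies to the manifold $\R\times(\R P^3-\pt)$ of Ref.~\cite{Klinkhamer}.
Keep the metric near one of its acausal spheres of constant $r$ in a static
region, and change it elsewhere in any way. If the result is smooth,
nondegenerate, stably causal, and null complete, then it violates the null
energy condition. The same holds for wormholes and black bounces on
$\R^2\times S^2$.

\subsection{Topology of space}

For a spacelike slice, let $\mu$ and $J$ denote the energy density and momentum
density seen by observers normal to it. The dominant energy condition gives
$\mu\ge|J|$, and the inequality is strict for a Coulomb field. The following
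converse to Theorem~\ref{thm:exist} is proved in App.~\ref{app:converse}.

\begin{theorem}\label{thm:converse}
Let $\MM$ be a stably causal, null geodesically complete spacetime that obeys the
null energy condition. Let $\Sigma\simeq N-\pt$ be an acausal spacelike
hypersurface, with $N$ closed and orientable. Assume that
\begin{enumerate}
\item[(i)] a sphere $S_\infty\subset\Sigma$, which bounds a ball around the
puncture, has positive future null expansion toward the puncture;
\item[(ii)] $\mu>|J|$ on the compact part $\Sigma_c$ of $\Sigma$ bounded by
$S_\infty$;
\item[(iii)] the map $\pi_1(\Sigma)\to\pi_1(\MM)$ is injective.
\end{enumerate}
Then $N$ is of the form \eqref{eq:N}.
\end{theorem}

Condition (i) holds for any asymptotically flat end. The slice of
Theorem~\ref{thm:exist} has $J=0$ and $\mu>0$, and it satisfies (i)--(iii). Our
main result is the combination of the two theorems. \emph{For closed orientable
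$N$, the manifold $N-\pt$ occurs as a slice with the properties (i)--(iii) in a
geodesically complete, stably causal black-hole spacetime obeying the dominant
energy condition if and only if $N$ is a connected sum of spherical space forms
and handles.}

Thus $\R P^3$, all lens spaces, and the Poincar\'e sphere can be hidden in a
nonsingular black hole. Under (i)--(iii), a three-torus or a hyperbolic manifold
cannot, however the spacetime is continued beyond its Cauchy horizons.

\section{Discussion}

The degeneracy of the metric in Ref.~\cite{Klinkhamer} can be removed while
keeping the spatial topology, the exterior region, and the absence of closed
timelike curves. What must be given up is the product structure of spacetime. The
sphere at infinity cannot be contracted within the slice $\R P^3-\pt$, and by the
Corollary it must be contractible elsewhere. In our solution it shrinks to a
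point in a de Sitter core. This is a form of the topology change found by
Borde~\cite{Borde}.

For maximal slices, a restriction on $N$ already follows from the theory of
positive scalar curvature~\cite{Witt}. Without such a condition, the constraint
equations allow every topology~\cite{Witt}. Theorem~\ref{thm:converse} makes no
assumption on the mean curvature of the slice and uses completeness instead. We
do not know whether its condition (iii) can be dropped, or whether (ii) can be
relaxed to $\mu\ge|J|$.

Theorem~\ref{thm:bound} complements the theorem of Ref.~\cite{Minguzzi}, which
needs past reflectivity but no time function. If the spacetime is null complete
and also satisfies the null generic condition, then it has no null lines. In that
case the absence of closed timelike curves already implies stable
causality~\cite{Minguzzi09}, and is the only causality assumption needed in
Theorems~\ref{thm:bound} and~\ref{thm:converse}.

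The matter in Theorem~\ref{thm:exist} is not derived from a Lagrangian, and it
violates the strong energy condition in the cores. The solution also has inner
horizons, and we make no claim about their stability.

\appendix

\section{Manifold}\label{app:manifold}

\subsection{Charts and gluing}

Define $r_*$ by $dr_*/dr=1/f$, with the integration constants chosen so that
$r_*-\ln|r-r_h|/f'(r_h)$ is smooth at both zeros $r_h$ of $f$. Since these zeros
are simple, the part $r\le r_1$ of a neck can be assembled by the standard block
construction~\cite{Carter,Walker}. The blocks lie in open squares of side $\pi$
in a plane with coordinates $(x^-,\,x^+)$, centered at the following multiples of
$\pi$:
\begin{center}
\begin{tabular}{ll}
right and left exteriors of level $n$ & $(2n,\,2n)$ and $(2n+1,\,2n-1)$,\\
black-hole block & $(2n+1,\,2n)$,\\
inner static blocks & $(2n+1,\,2n+1)$ and $(2n+2,\,2n)$,\\
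white-hole block & $(2n+2,\,2n+1)$.
\end{tabular}
\end{center}
In each block, one of $\tan x^\mp$ equals $\pm(t-r_*)$ and the other equals
$\pm(t+r_*)$. The signs make $x^-$ and $x^+$ continuous across the horizons and
nondecreasing along future-directed causal curves. Their sum increases strictly.
In all exteriors, we let $t$ increase to the future.

Each component of a thin region $|r-r_h|<\text{const}$ is covered by Kruskal
coordinates,
\begin{equation}\label{eq:kruskal}
ds^2=-G(UV)\,dU\,dV+r(UV)^2\,d\Omega^2\,,
\end{equation}
where $G>0$ and $r$ are smooth functions of the product $UV$. The centers are
covered by the Cartesian coordinates of the de Sitter static patch.

Continue each exterior beyond $r_1$, either to infinity with \eqref{eq:core} or
over $r<3r_1$ with \eqref{eq:layer}. Give each universe the metric
$-A_\infty dt^2$ plus the round metric of radius $a$, and remove the closed balls
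$r\le2r_1$. The shells $2r_1<r<3r_1$ of a universe and of an exterior are then
isometric. Identify them at equal $t$, following the pattern of
Sec.~\ref{sec:topology}. Use the same isometries of $S^2$ at all levels, chosen to
produce the oriented connected sum \eqref{eq:N}. This gluing along open collars
gives a smooth Hausdorff spacetime $\MM$.

\subsection{Time function and slice}

Put $\tau=x^-+x^+$ for $r\le r_1$. In both exteriors of level $n$, this reads
\begin{equation}\label{eq:tau}
\tau=4\pi n+\arctan(t-r_*)+\arctan(t+r_*)\,.
\end{equation}
For $r\ge r_1$ and in the universes, use \eqref{eq:tau} with $r_*$ replaced by the
constant $r_*(r_1)$. There, $\tau$ is an increasing function of $t$ that is the
same for all pieces of level $n$. Hence $\tau$ is continuous on $\MM$ and
increases strictly along future-directed causal curves, so $\MM$ is stably causal.

The set $\Sigma=\{\tau=0\}$ is acausal. It consists of the $t=0$ slices of the
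universes and exteriors of level $0$, together with the bifurcation spheres
between the exteriors. So $\Sigma\simeq N-\pt$, and it is the union of a compact
set and one RN end. It is totally geodesic, being fixed by the local isometry
$t\to-t$.

A causal curve can leave the asymptotically flat exterior of level $0$ only
through its future horizon or bifurcation sphere, where $\tau\ge0$. It can enter
only through the past horizon or bifurcation sphere, where $\tau\le0$. A curve
that has left never returns, so $r=r_+$ is indeed the event horizon.

Let $\mathcal{X}$ consist of the spaces $S^3/\Gamma_i$, joined by one arc for each
neck that has no asymptotically flat side. Map each universe to its
$S^3/\Gamma_i$, collapsing every ball $r\le3r_1$ to a point. Map each of those
necks continuously to its arc, with the left and right regions $r\ge r_1$ going
to the two endpoints. Map the remaining neck to its point of attachment. By van
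Kampen's theorem, the resulting map $\MM\to\mathcal{X}$ induces an isomorphism
$\pi_1(\Sigma)\to\pi_1(\mathcal{X})$. Therefore $\pi_1(\Sigma)\to\pi_1(\MM)$ is
injective.

\subsection{Geodesic completeness}

Consider a geodesic with affine parameter $\lambda\in[0,\,\lambda_*)$,
$\lambda_*<\infty$, and squared velocity $-\epsilon\in\{-1,\,0,\,1\}$. It suffices
to show that its velocity eventually stays in a compact subset of $T\MM$, since
the geodesic can then be extended.

The Killing fields $\partial_t$ of the pieces agree up to sign on the overlaps.
So the square of $E=A\,\dot t$ is conserved, and the spatial speed in the
universes always equals $(E^2/A_\infty-\epsilon)^{1/2}$. A shell $2r_1<r<3r_1$ can
therefore be crossed only finitely many times. Eventually the geodesic stays
either in one universe or in one neck. In the first case, the claim is clear.

In a neck, the angular momentum $L$ is conserved and
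\begin{equation}
\dot r^2=E^2\,\frac{B}{A}-B\,\Big(\epsilon+\frac{L^2}{r^2}\Big)\,.
\end{equation}
The right-hand side is bounded above, because $B>0$ near $r=0$. So $r$ has a
finite limit as $\lambda\to\lambda_*$. If the limit is not a horizon radius, the
geodesic ends up in one block, where $\dot t=E/A$, $\dot r$, and $L/r$ are
bounded. If the limit is $r=0$, use Cartesian coordinates, in which the squared
spatial speed is $E^2/A-\epsilon$.

If the limit is a horizon radius, the geodesic ends up in one chart
\eqref{eq:kruskal}. With a prime for the derivative with respect to $UV$, we have
\begin{equation}
G\,\dot U\dot V=\epsilon+\frac{L^2}{r^2}\,,\qquad
\frac{d}{d\lambda}\big(G\,\dot U\big)
=U\,\Big[\frac{G'}{G}\Big(\epsilon+\frac{L^2}{r^2}\Big)
+\Big(\frac{L^2}{r^2}\Big)'\,\Big]\,.
\end{equation}
Thus $(U,\,G\dot U)$ obeys a linear system with bounded coefficients and stays
bounded. The same holds for $V$. This completes the proof of
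Theorem~\ref{thm:exist}.

\section{Light fronts}\label{app:front}

This appendix proves Theorem~\ref{thm:bound}. The front will be described by a
function $h$ with values in the circle $\R/\Z$, which winds once across the front
and vanishes elsewhere. We evolve $h$ by a causal version of the Lax--Oleinik
formula. Its use for multivalued functions is borrowed from weak KAM
theory~\cite{Fathi}.

Two standard facts are needed (Ref.~\cite{ONeill}, Chap.~10, Proposition~43 and
Theorem~51).
\begin{enumerate}
\item[(F1)] Under the null energy condition, a complete null geodesic normal to a
spacelike surface, with initial expansion at most $-\theta_0<0$, has a focal point
at affine parameter at most $2/\theta_0$.
\item[(F2)] A causal curve from a spacelike surface to a point $x$ can be replaced
by an arbitrarily close timelike curve from the surface to $x$, unless it is a
normal null geodesic without focal points before $x$.
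\end{enumerate}

\subsection{Collar and time function}

Let $\ell$ be the given null normal of $S$. The normal bundle of $S$ is trivial,
so $S$ lies in a spacelike hypersurface $C'\simeq S\times[-2,\,2]$. Denote the last
coordinate by $s$ and its level surfaces by $S_s$, with $S_0=S$. Orient $s$ so that
$\ell$ points toward decreasing $s$, and extend $\ell$ as a null normal of each
$S_s$. If $C'$ is thin enough, all expansions are at most $-\theta_0<0$. Put
$C=S\times[-1,\,1]$ and define the compact set
\begin{equation}
\KK=\big\{\exp_p(\lambda\ell)\;:\;p\in C,\ 0\le\lambda\le2/\theta_0\big\}\,.
\end{equation}

Let $d$ be the signed proper time from the hypersurface, defined near $S$ by
Gaussian normal coordinates. There is a $\lambda_0>0$ such that the rays starting
near $S$ stay in these coordinates, with $d>0$, for $0<\lambda\le\lambda_0$. The
segments $\lambda_0\le\lambda\le2/\theta_0$ of the rays from $S$ form a compact
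set, which misses $S$ by acausality. After making $C'$ thinner, the corresponding
segments from $C$ miss $C'$. For small $\eta>0$, the set $\KK$ therefore misses
the closed set
\begin{equation}
Z=\big(\partial C'\times[-\eta,\,\eta]\big)\cup\big(C'\times\{-\eta\}\big)\,,
\end{equation}
where the second factor is the coordinate $d$. Moreover, $d\ge0$ on the part of
$\KK$ inside the tube $C'\times[-\eta,\,\eta]$.

Define a smooth function $\psi$ on $\MM-Z$ as follows. In the tube, $\psi$ is a
nondecreasing function of $d$ that equals $d/\eta$ near $d=0$ and $1$ near
$d=\eta$. Outside the tube, $\psi=1$. Let $\sigma$ be a smooth function on $\MM$
that has timelike gradient and increases to the future, and put
$\tau=\psi\,e^\sigma$. Where $\psi\ge0$, the two terms of
$d\tau=e^\sigma(d\psi+\psi\,d\sigma)$ lie in the same timelike cone or vanish, and
they do not both vanish.

Hence there is a connected open set $\OO\supset\KK$ on which $\tau$ has timelike
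gradient and increases to the future. We can choose it so that its level set
$\{\tau=0\}$ is the interior of $C'$. Also, $\tau\ge0$ on $\KK$. From now on all
curves and causal relations are taken in $\OO$, and
$\OO_t\equiv\{0\le\tau\le t\}$.

\subsection{Support of the front}

Let $h_0(s)$ be smooth, with $h_0=0$ for $s\le-1$, $h_0=1$ for $s\ge1$, and
$h_0'>0$ in between. Call a continuous map $h:\OO_t\to\R/\Z$ \emph{admissible} if
it equals $h_0$ modulo $1$ on $\{\tau=0\}$ and has two properties:
\begin{enumerate}
\item[(a)] Along every future-directed causal curve in $\OO_t$, a continuous real
lift of $h$ is nondecreasing.
\item[(b)] Every point with $h\neq0$ is the future endpoint of a piecewise smooth
causal curve, possibly trivial, that starts on $\{\tau=0\}$ and on which $h$ is
constant.
\end{enumerate}

We claim that \emph{an admissible map vanishes outside $\KK$}. Let $h(x)=c$ modulo
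$1$, with $0<c<1$, and let $\gamma$ be the curve in (b). It starts on the surface
$S_s\subset C$ with $h_0(s)=c$. If $\gamma$ is trivial, then $x\in C\subset\KK$.
Otherwise, choose an open neighborhood $\mathcal{U}$ of $\gamma$ such that $h$
stays within $1/4$ of $c$ on $\mathcal{U}\cap\OO_t$. On this set, regard $h$ as a
real function with values in $(c-1/4,\,c+1/4)$.

Suppose that a timelike curve in $\mathcal{U}$ runs from $S_s$ to $x$. Timelike
pasts are open, so there is also one that starts on $S_{s'}$, with $s'$ slightly
larger than $s$. This curve lies in $\OO_t$, because $\tau$ increases along it. The
function $h$ goes from $h_0(s')>c$ to $c$ along it, which contradicts (a). By
(F2), $\gamma$ is therefore a null geodesic normal to $S_s$ without focal points
before $x$.

The geodesic cannot start along the null normal that points toward increasing
$s$. If it did, its early points would lie on Gaussian normal lines from surfaces
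$S_{s'}$ with $s'>s$, and (a) would give $h>c$ there. So $\gamma$ starts along
$\ell$, and (F1) gives $x\in\KK$. This proves the claim.

\subsection{Evolution}

We show that there is a $\delta>0$, independent of $t$, such that every admissible
map on $\OO_t$ extends to an admissible map on $\OO_{t+\delta}$.

Fix a complete Riemannian metric on $\OO$, and let $\KK^+$ be the closed
$1$-neighborhood of $\KK$. Cover this compact set by finitely many coordinate
boxes of the form (interval)$\,\times\,$(three-ball). Take $\tau$ as the coordinate
on the interval, and take each box inside a convex normal neighborhood of the
Lorentzian metric. Choose $\varepsilon<1/3$ so that every ball of radius
$2\varepsilon$ centered in $\KK^+$ lies in a box. On $\KK^+$, causal vectors obey
$|d\tau(v)|\ge c_0\,|v|$ for some $c_0>0$. Put $\delta=c_0\,\varepsilon/2$.

Let $t\le\tau(x)\le t+\delta$ and $\operatorname{dist}(x,\KK)<2\varepsilon$. Every
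past-inextendible causal curve from $x$ reaches $\{\tau=t\}$ within length
$\varepsilon/2$, and so within a convex neighborhood. Consequently, the set
\begin{equation}
P(x)\equiv J^-(x)\cap\{\tau=t\}
\end{equation}
consists of the points where the past-directed causal geodesics from $x$ meet
$\{\tau=t\}$. These geodesics are labeled by a closed three-ball of directions and
meet the level set transversally. The meeting point depends continuously on $x$
and on the direction. In particular, $P(x)$ is compact and connected.

Choose a box that contains the ball of radius $2\varepsilon$ around $x$. It meets
$\{\tau=t\}$ in a three-ball, on which $h$ has a continuous real lift $\tilde h$.
Define
\begin{equation}\label{eq:LO}
\tilde h(x)=\max_{y\in P(x)}\tilde h(y)\,,\qquad
h(x)=\tilde h(x)\ \text{mod}\ 1\,.
\end{equation}
Two lifts differ on the connected set $P(x)$ by a constant integer, so $h(x)$ does
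not depend on the choices. One box and one lift serve for all points within
distance $\varepsilon$ of $x$, so $h$ is continuous. At $\tau=t$ it agrees with
the given map.

If $\operatorname{dist}(x,\KK)>\varepsilon$, then $P(x)$ misses $\KK$, and the claim
above gives $h(x)=0$. We may therefore extend $h$ by zero to the rest of the slab
$t\le\tau\le t+\delta$. This is the step that replaces global hyperbolicity:
nothing has to be known about the past of points away from $\KK$.

Property (a) is local. It holds where $h$ vanishes identically, and elsewhere it
follows from \eqref{eq:LO}, because $x'\in J^-(x)$ implies $P(x')\subset P(x)$. For
(b), let $h(x)\neq0$ and let $y$ attain the maximum in \eqref{eq:LO}. Every point
$x'$ on the causal geodesic from $y$ to $x$ lies within $2\varepsilon$ of $\KK$ and
has $y\in P(x')\subset P(x)$. So $\tilde h(x')=\tilde h(y)$. Joining this geodesic
to the curve that (b) provides for $y$ gives the required curve. The extension is
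thus admissible.

\subsection{Bounding hypersurface}

The map $h_0$ is admissible on $\OO_0$. After finitely many steps we obtain an
admissible map on $\OO_T$, with $T>\max_\KK\tau$. It vanishes outside $\KK$.

Approximate it within $1/8$ by a smooth map $\hat h:\OO_T\to\R/\Z$ that equals
$h_0$ on $\{\tau=0\}$. By Sard's theorem, $\hat h$ has a regular value
$c\in(1/4,\,3/4)$. The set $\hat h^{-1}(c)$ is closed and lies in $\KK$, so it is
compact and misses $\{\tau=T\}$. It is a two-sided, hence orientable, hypersurface.
Its boundary is the surface $S_s$ with $h_0(s)=c$, which is isotopic to $S$. This
proves Theorem~\ref{thm:bound}.

\section{Aspherical summands}\label{app:converse}

This appendix proves Theorem~\ref{thm:converse}. Suppose that $N$ is not of the
form \eqref{eq:N}. We shall find, in a cover of $\MM$, a homologically nontrivial
surface whose null expansion has a fixed sign.

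\subsection{Covering space}

By the prime decomposition and the geometrization theorem~\cite{AFW}, $N$ has an
aspherical summand. That summand is hyperbolic or has $\Z^2$ in its fundamental
group. In the hyperbolic case, its fundamental group contains a closed orientable
surface group by the theorem of Kahn and Markovic~\cite{KM}. In both cases,
$\pi_1(\Sigma_c)=\pi_1(N)$ contains a subgroup $\Pi\cong\pi_1(F)$, where $F$ is a
closed orientable surface of genus at least one.

By (iii), $\Pi$ is also a subgroup of $\pi_1(\MM)$. The corresponding cover
$\MM_\Pi$ contains the corresponding cover $\Sigma_\Pi$ of $\Sigma_c$. Since $F$ is
aspherical, there are maps $F\to\Sigma_\Pi$ and $\Phi:\MM_\Pi\to F$ whose
composition is homotopic to the identity. Represent the image of $[F]$ by an
embedded closed oriented surface in the interior of $\Sigma_\Pi$. One of its
components, $F'$, is mapped to $F$ with nonzero degree.

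Pass to the further covers $\Sigma'\subset\MM'$ that belong to the image of
$\pi_1(F')$ in $\Pi$, and lift $F'$ and $\Phi$. Every loop in $\Sigma'$ is homotopic
to a loop in the two-sided surface $F'$, and so has zero intersection number with
it. Hence $F'$ separates $\Sigma'$. The spacetime $\MM'$ is orientable, because its
loops can be moved into $\Sigma'$. It is stably causal and null complete, it obeys
the null energy condition, and $\Sigma'$ is acausal in it.

By the \emph{degree} of a closed oriented surface in $\MM'$ we mean its degree under
$\Phi$. The degree depends only on the homology class, and it vanishes for spheres.

\subsection{Surface of prescribed expansion}

Let $g_{ij}$ and $K_{ij}$ be the metric and second fundamental form of $\Sigma'$. A
two-sided surface $S\subset\Sigma'$ with mean curvature $H$ has future null
expansion $\theta=H+\operatorname{tr}_SK$ in the direction of its chosen normal. We
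use the following existence theorem of Andersson and Metzger (Ref.~\cite{AM},
Theorems~3.1 and~4.1; see also Ref.~\cite{Eichmair}).

\begin{quote}
Let $(\mathcal{D},\,g,\,K)$ be a compact three-dimensional initial data set whose
boundary is the disjoint union of nonempty parts $\partial^-$ and $\partial^+$.
Suppose that $\theta<0$ on $\partial^-$ for the normal pointing into $\mathcal{D}$,
and $\theta>0$ on $\partial^+$ for the normal pointing out of $\mathcal{D}$. Then
$\mathcal{D}$ contains a smooth, closed, embedded, stable surface with $\theta=0$
that is homologous to $\partial^-$.
\end{quote}

No energy condition is needed for this. We apply it to modified data, in the
spirit of Gromov's $\mu$-bubbles~\cite{Gromov}. Using (ii), define
\begin{equation}
2q_0\equiv8\pi\,\min_{\Sigma_c}\,(\mu-|J|)>0\,,\qquad
R\equiv\frac{2\pi}{\sqrt{3q_0}}\,,
\end{equation}
and let $\mathcal{V}$ be the closed $(R+1)$-neighborhood of $F'$ in $\Sigma'$.

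Choose a compact connected domain $\mathcal{D}\subset\Sigma'$ containing
$\mathcal{V}$. Its boundary consists of some lifts of $S_\infty$ and of smooth closed
surfaces in the interior of $\Sigma'$, disjoint from $\mathcal{V}$, which we call
cuts. The cuts on either side of $F'$ are together homologous to $\pm F'$, modulo
spheres. They have nonzero total degree, so there are cuts on both sides. Let
$\partial^-$ consist of the cuts on one side, and let $\partial^+$ be the rest of
the boundary.

Take a smooth function $\beta_1$ on $\mathcal{D}$ that vanishes exactly on $F'$, is
positive on the side of $\partial^-$, and is negative on the other side. Put
$\beta=\varepsilon\beta_1+\beta_2$. Here $\varepsilon>0$, and $\beta_2$ is supported
near the cuts, away from $\mathcal{V}$ and the lifts of $S_\infty$, with
$\beta_1\beta_2\ge0$. For the data
\begin{equation}
\hat K_{ij}=K_{ij}-\tfrac12\,\beta\,g_{ij}\,,
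\end{equation}
the expansion of any surface is $\hat\theta=\theta-\beta$. Let $\hat\mu$ and $\hat J$
be the densities that the constraint equations assign to $(g,\,\hat K)$.

For small $\varepsilon$, condition (i) gives $\hat\theta>0$ on the lifts of
$S_\infty$, and we also have
\begin{equation}\label{eq:q}
q\equiv8\pi\,(\hat\mu-|\hat J|)\ge q_0\quad\text{on }\mathcal{V}\,.
\end{equation}
If $|\beta_2|$ is large on the cuts, $\hat\theta$ has the required signs there too.
The existence theorem then gives a stable surface with $\theta=\beta$ that is
homologous to $\partial^-$. At least one component $S$ of this surface has nonzero
degree.

\subsection{Sign of the expansion}

We show that $S$ misses $F'$, using the radius estimate of Schoen and
Yau~\cite{SY,GOM}. Let $\kappa$ be the Gauss curvature of $S$. Stability
implies~\cite{GS}
\begin{equation}\label{eq:stab}
\int_S\Big(|\nabla\varphi|^2+(\kappa-q)\,\varphi^2\Big)\ge0
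\quad\text{for all }\varphi\in C^\infty(S)\,.
\end{equation}
The lowest eigenfunction $\omega>0$ of $-\Delta+\kappa-q$ therefore satisfies
$\Delta\omega\le(\kappa-q)\,\omega$.

Suppose that $p\in S\cap F'$, and that $S$ has points at intrinsic distance $R+1$
from $p$. Among the curves from $p$ to such points, take one that minimizes
$\int\omega\,ds$. It has length $\bar s\ge R+1$ and stays in $\mathcal{V}$. It is a
shortest geodesic for the metric $\omega^2ds^2$, whose Gauss curvature along the
curve obeys
\begin{equation}
\omega^{-2}\,(\kappa-\Delta\ln\omega)\ge\omega^{-2}\,(q_0+y^2)\,,\qquad
y\equiv\frac{d\ln\omega}{ds}\,.
\end{equation}
The second variation of length, with the test function $\omega^{1/2}\varphi$ and
$\varphi=\sin(\pi s/\bar s)$, gives
\begin{equation}
0\le\int_0^{\bar s}\Big(\varphi'^{\,2}+y\,\varphi\varphi'
-\tfrac34\,y^2\varphi^2-q_0\,\varphi^2\Big)\,ds
\le\int_0^{\bar s}\Big(\tfrac43\,\varphi'^{\,2}-q_0\,\varphi^2\Big)\,ds\,.
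\end{equation}
So $\bar s\le R$, which is a contradiction.

If $S$ met $F'$, it would thus lie entirely in $\mathcal{V}$. Equations \eqref{eq:q}
and \eqref{eq:stab} with $\varphi=1$ would give $\int_S\kappa>0$, making $S$ a sphere.
This is impossible, since $S$ has nonzero degree.

Hence $\theta=\beta$ has no zero on the connected surface $S$. If $\theta<0$, apply
Theorem~\ref{thm:bound} in $\MM'$. If $\theta>0$, the opposite null normal $-\ell$ is
past-directed and has negative expansion, so Theorem~\ref{thm:bound} applies with
the time orientation reversed. In both cases $S$ is homologous to zero in $\MM'$,
contrary to its nonzero degree. This proves Theorem~\ref{thm:converse}.

\end{document}
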